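\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\begin{center}
\Large
{\bf Exactness of the Birkhoff approach to cosmological perturbations in Ricci-based Palatini gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent The growth of structure in modified gravity can be estimated from the expansion history alone by invoking Birkhoff's theorem. In non-linear Palatini $f(R)$ gravity, this procedure is known to agree with the linearised field equations only for a special family of lagrangians, and only at long wavelengths. In this paper the comparison is made at every wavenumber, for dust coupled to an arbitrary Palatini lagrangian built from the metric and the symmetric Ricci tensor. The exact perturbation equation is derived and the compatible theories are classified. At long wavelengths they contain a free function, which may be taken to be the expansion history. A scaling background is neither necessary nor sufficient for compatibility, which answers a question of Uddin, Lidsey and Tavakol. Compatibility at one non-zero wavenumber implies compatibility at all of them. It selects an explicit class of lagrangians whose scale factor is that of the concordance model shifted by a constant. For this expansion law with positive parameters, a covariant theory is constructed in which the entire non-linear spherical model, including its non-Schwarzschild exterior, is an exact solution.
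\end{abstract}

\section{Introduction}

The acceleration of the universe \cite{sn} may signal either a new form of energy or a departure from Einstein gravity. A given expansion history can usually be attributed to either cause, so the growth of density perturbations is one of the principal means of separating them.

This growth can be calculated in two ways. The first is to linearise the field equations of the theory. The second, due to Lue, Scoccimarro and Starkman (LuSS) \cite{luss} (see also \cite{mult}), assumes a version of Birkhoff's theorem and treats each spherical overdensity as a portion of a Friedmann universe. It needs only the background expansion rate. Since it makes no reference to an action, however, one must ask which theories it actually describes.

Palatini theories, in which the metric and connection are varied independently, are a natural setting for this question (see \cite{olmo,bi} for reviews). For lagrangians $f(R)$, the linear equation for dust was obtained by Koivisto and Kurki-Suonio (KKS) \cite{kks} and studied further in \cite{tut}. It contains a gradient term that is absent from the LuSS equation. Uddin, Lidsey and Tavakol (ULT) \cite{ult} showed that the two equations coincide at finite wavelength only for Einstein gravity, and coincide at long wavelengths precisely when $df/dR$ is a power of the scale factor. The simplest members of this family have scaling (power-law) backgrounds. ULT asked whether scaling is necessary for compatibility in more general theories, and singled out Ricci-squared gravity \cite{abf} as an example.

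Beyond $f(R)$, the gradient term has been identified for lagrangians $R+f(R_{\mu\nu}R^{\mu\nu})$ by Li, Barrow and Mota \cite{lbm}, and for Eddington-inspired Born--Infeld gravity in \cite{avelino,du}. The Newtonian limit of Pani, Sotiriou and Vernieri \cite{psv} shows that, at lowest order in the density, it is governed by a single combination of couplings. Bertschinger \cite{bert} has reduced long-wavelength perturbations to quadratures by comparing separate universes. To our knowledge, however, the compatible theories have not been determined outside the $f(R)$ class.

The purpose of this paper is to determine them among all Ricci-based Palatini theories, at every wavelength. We use the known representation of these theories as Einstein gravity for an auxiliary metric \cite{ds,aor}. For dust, the auxiliary metric rescales times and lengths by two functions of the density. In $f(R)$ gravity the two functions are equal, and this is the origin of the restrictions found by ULT. When they differ, the LuSS procedure can be exact on all scales, and even non-linearly, in theories other than general relativity.

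In section 2 we present the field equations and derive the exact perturbation equation. In section 3 we classify the compatible lagrangians and treat the non-linear spherical problem. Section 4 contains applications to particular theories and a bound on the error of the LuSS procedure. We conclude in section 5.

\section{Ricci-based gravity in the Palatini formalism}

\subsection{The Field Equations}

Let $\hat\Gamma$ be a torsion-free connection and define ${P^\mu}_\nu\equiv g^{\mu\alpha}R_{(\alpha\nu)}(\hat\Gamma)$. We study the action
\be
\label{action}
S=\frac{1}{2\kappa}\int d^4x\sqrt{-g}\,f(P)+S_m ,
\ee
where $\kappa=8\pi G$, $f$ is a smooth scalar function on an open set of tensors $P$, and matter couples only to $g_{\mu\nu}$. This class includes all functions of $R=\tr P$ and $Q\equiv\tr P^2$. With $\Sigma^{\mu\nu}\equiv\partial f/\partial R_{(\mu\nu)}$, the metric equation in matrix notation is
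\be
\label{alg}
\Sigma P-\tfrac12 f\,{\bf 1}=\kappa T .
\ee
The connection equation states that $\hat\Gamma$ is the Levi-Civita connection of the metric $\hat g_{\mu\nu}$ defined by \cite{bi,aor}
\be
\label{ghat}
\sqrt{-\hat g}\,\hat g^{\mu\nu}=\sqrt{-g}\,\Sigma^{\mu\nu} .
\ee

Suppose that $P=\diag(x,y,y,y)$ in an orthonormal frame with timelike vector $u^\mu$, and denote the value of $f$ by $\phi(x,y)$. Rotational invariance gives $\Sigma=\diag(\phi_x,\phi_y/3,\phi_y/3,\phi_y/3)$, where subscripts denote partial derivatives. Eq.~(\ref{alg}) then describes a perfect fluid with
\be
\label{rhop}
\kappa\rho=\tfrac12\phi-x\phi_x ,\qquad \kappa p=\tfrac13y\phi_y-\tfrac12\phi .
\ee
We require $\phi_x,\phi_y>0$, which generalises the usual condition $F\equiv df/dR>0$, and define positive functions $A$ and $C$ by
\be
\label{AC}
\phi_x=C^3/A ,\qquad \phi_y=3AC .
\ee
Eq.~(\ref{ghat}) becomes
\be
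\label{disformal}
\hat g_{\mu\nu}=-A^2u_\mu u_\nu+C^2(g_{\mu\nu}+u_\mu u_\nu).
\ee
In $f(R)$ gravity, $A=C=\sqrt F$.

A {\em dust branch} is a smooth curve $(x(\rho),y(\rho))$ that solves Eq.~(\ref{rhop}) with $p=0$ on an interval of positive densities. We call it {\em regular} if the gradient of $p(x,y)$ is non-zero on a dense subset of the curve. This is automatic for $f(R)$. We label the branch by $a=(\rho_0/\rho)^{1/3}$, where $\rho_0$ is a constant, and a prime will always denote $d/d\ln a$. It is convenient to define
\be
\label{defs}
B\equiv1+\frac{C'}{C},\qquad m\equiv\frac{\kappa\rho}{AC^3},\qquad
\hat H^2\equiv\frac{y}{2C^2}-\frac{x}{6A^2} .
\ee
On the branch, Eq.~(\ref{rhop}) is then equivalent to
\be
\label{xy}
x=A^2\left(3\hat H^2-\tfrac32m\right),\qquad
y=C^2\left(3\hat H^2-\tfrac12m\right),\qquad \phi=2ACy .
\ee
Differentiating these expressions and using $(mA)'=-3BmA$, we find
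\[
\phi_xx'+\phi_yy'-\phi'=6AC^3\left[(\hat H^2)'+mB\right].
\]
The chain rule along the branch therefore amounts to
\be
\label{chain}
(\hat H^2)'=-mB .
\ee

The Ricci tensor of $\hat g$ has eigenvalues $x/A^2$ and $y/C^2$ with respect to $\hat g$. Hence $\hat g$ obeys Einstein's equations for a perfect fluid with $\kappa\hat\rho=3\hat H^2$ and $\kappa(\hat\rho+\hat p)=m$. If $g$ is the spatially flat Friedmann--Robertson--Walker metric with scale factor $a(t)$, then $\hat g$ has scale factor $Ca$ and lapse $A$. Its expansion rate is $BH/A$, where $H=\dot a/a$, and its Friedmann equation yields
\be
\label{friedmann}
H^2=W^2C^2\hat H^2,\qquad W\equiv\frac{A}{BC} .
\ee
Throughout the paper we assume a flat background with $H>0$, lying on a regular dust branch with $B\ne0$. (Eq.~(\ref{friedmann}) is singular at $B=0$.)

We shall also need to recover a lagrangian from its branch. Let positive functions $A$, $C$ and $\hat H^2$ satisfy Eq.~(\ref{chain}) with $B\ne0$. We call them {\em admissible} if the curve $(x(a),y(a))$ of Eq.~(\ref{xy}) is embedded in the plane and avoids the line $x=y$. Both conditions are necessary. The first holds because $\rho$ is a smooth function of $(x,y)$. The second holds because $P\propto{\bf 1}$ implies $T\propto{\bf 1}$.

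They are also sufficient. Eqs.~(\ref{AC}) and (\ref{xy}) prescribe a value and a gradient along the curve, and these are consistent by Eq.~(\ref{chain}). Extending linearly in a transverse direction defines $\phi$ near the curve. Since $R=x+3y$ and $Q=x^2+3y^2$, the substitution
\be
\label{RQ}
x=\frac{R-3d}{4},\qquad y=\frac{R+d}{4},\qquad d=\pm\sqrt{\frac{4Q-R^2}{3}},
\ee
with the sign of $y-x$, turns $\phi$ into a smooth lagrangian $f(R,Q)$. Any other lagrangian with the same branch data differs from it by a term whose restriction to the $(x,y)$ plane vanishes to second order on the curve.

This freedom can be used to make the branch regular. At a point where $dp=0$, Eq.~(\ref{rhop}) gives $y\,\partial_y\ln\phi_x=3/2$ and $y\,\partial_y\ln\phi_y=1/2$. Thus $y\ne0$ there, and $A^4=\phi_y^3/(27\phi_x)$ satisfies $\partial_yA=0$. Moreover $x'\ne0$, for otherwise $A'=0$ and Eqs.~(\ref{xy}) and (\ref{chain}) would give $x'=\frac32A^2mB\ne0$. Now let $\psi(x,y)$ vanish on the curve with $d\psi\ne0$, and add $c\psi^2$ to $\phi$, with $c$ constant. This changes $\kappa\,dp$ by $\frac23c\,y\psi_y\,d\psi$, and we have just seen that $y\psi_y\ne0$ wherever $dp=0$. Each point of the curve therefore has $dp=0$ for at most one value of $c$. A curve contains at most countably many disjoint intervals, so the branch is regular for all but countably many $c$.

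\subsection{The Perturbation Evolution Equations}

In the LuSS procedure, the background defines a function $H^2(\rho)$, and a shell of radius $r$ enclosing a mass $M$ is assumed to obey
\be
\label{shell}
\dot r^2=2E+r^2H^2(\bar\rho),\qquad \bar\rho\equiv\frac{3M}{4\pi r^3},
\ee
with $E$ constant. Outside the matter the metric is static, with $-g_{00}=1/g_{rr}=1-r^2H^2(\bar\rho)$. The linear density contrast then satisfies \cite{luss,ult}
\be
\label{luss}
\ddot\delta+2H\dot\delta-\left(2\dot H+\frac{\ddot H}{H}\right)\delta=0 .
\ee
Its solutions are $H$ and Heath's integral $H\int dt/\dot a^2$ \cite{heath}.

To obtain the true equation we use the Raychaudhuri equation, as in \cite{lbm}, but apply it to the metric $\hat g$. For scalar perturbations the dust is geodesic and irrotational. We may therefore choose comoving coordinates with $ds^2=-dt^2+\gamma_{ij}dx^idx^j$, in which $\rho\sqrt\gamma$ is independent of $t$. Let $\ell\equiv(\rho_0/\rho)^{1/3}$ be the local scale factor.

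Consider Eq.~(\ref{alg}) to first order in the rest frame of the dust. Since $x\ne y$, a time-space component of $P$ is equivalent to a boost. It would produce an energy flux, and so must vanish. By rotational invariance, a trace-free spatial component of $P$ affects only the trace-free spatial parts of $T$ and $\hat g$. Finally, the condition $\delta p=0$ forces $(\delta x,\delta y)$ to be tangent to the branch wherever $dp\ne0$, and hence everywhere by continuity. To first order, then, $x$, $y$, $A$ and $C$ are the branch functions evaluated at $\ell$. The metric $\hat g$ has lapse $A$, zero shift, and a spatial volume element proportional to $(C\ell)^3$ along each worldline.

The unit normal $A^{-1}\partial_t$ has expansion $3\partial_t(C\ell)/(AC\ell)$ and no vorticity. Its shear enters the Raychaudhuri equation only at second order. The divergence of its acceleration is $\hat D^2A/A$, where $\hat D^2$ is the spatial Laplacian of $\hat g$. Since $\partial_t(C\ell)/A=\dot\ell/W$ and $R_{\mu\nu}u^\mu u^\nu=-x$, the Raychaudhuri equation reads
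\be
\label{ray}
\partial_t\left(\frac{\dot\ell}{W}\right)=\frac{C\ell}{3}\left(\frac xA+\hat D^2A\right).
\ee
Eqs.~(\ref{xy})--(\ref{friedmann}) imply $d(\ell^2H^2/W^2)/d\ell=2C\ell x/(3AW)$, where $H$ is also regarded as a function of $\ell$. Multiplying Eq.~(\ref{ray}) by $2\dot\ell/W$ thus gives
\be
\label{first}
\partial_t\left(\frac{\dot\ell^2-\ell^2H^2(\ell)}{W^2(\ell)}\right)=\frac{2C\ell\dot\ell}{3W}\,\hat D^2A .
\ee

We now write $\ell=a(t+\vartheta)$, where $\vartheta(t,{\bf x})$ is a small time delay. The comoving density contrast is $\delta=-3H\vartheta$, and the bracket in Eq.~(\ref{first}) equals $2\dot a^2\dot\vartheta/W^2$. For a mode of comoving wavenumber $k$ we have $\hat D^2A=-k^2A'H\vartheta/(Ca)^2$. It follows that
\be
\label{sl}
\frac{W^2}{\dot a^2}\frac{d}{dt}\left[\frac{\dot a^2}{W^2}\frac{d}{dt}\left(\frac\delta H\right)\right]+\frac{c_s^2k^2}{a^2}\,\frac\delta H=0,
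\qquad c_s^2\equiv\frac{WA'}{3C},
\ee
or, equivalently,
\be
\label{exact}
\ddot\delta+2H\dot\delta-\left(2\dot H+\frac{\ddot H}{H}\right)\delta
=2\frac{\dot W}{W}\left(\dot\delta-\frac{\dot H}{H}\delta\right)-\frac{c_s^2k^2}{a^2}\delta .
\ee
No sub-horizon or quasi-static approximation has been made.

Every solution of Eq.~(\ref{exact}) with $k\ne0$ comes from a solution of the full linearised system. Indeed, $\hat\rho'\ne0$ and $\hat\rho+\hat p>0$, so the source of $\hat g$ is a barotropic fluid. In general relativity, the comoving density perturbation of such a fluid and its time derivative are free initial data \cite{bardeen}. Inverting Eq.~(\ref{disformal}) then produces a metric $g$ that satisfies Eqs.~(\ref{alg}) and (\ref{ghat}).

For $f(R)$ gravity, $1/W=1+F'/(2F)$ and $c_s^2=F'/[3(2F+F')]$, and Eq.~(\ref{exact}) reduces to the KKS equation \cite{kks,ult}.

\section{Analytical Results}

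We say that the two approaches are {\em compatible} at wavenumber $k$ if Eqs.~(\ref{luss}) and (\ref{exact}) have the same solutions. This is the case exactly when their coefficients agree.

\subsection{Long Wavelengths}

In the limit $k\to0$, the general solution of Eq.~(\ref{sl}) is
\be
\label{quad}
\delta=H\left(c_1+c_2\int\frac{W^2\,dt}{\dot a^2}\right).
\ee
This has the form expected from the separate universe argument \cite{bert}, because a spatial curvature $K$ contributes $-W^2K/a^2$ to $H^2$. The two approaches are compatible in this limit if and only if $W$ is constant, that is,
\be
\label{cond}
A=W\,\frac{d(Ca)}{da},\qquad W={\rm constant}.
\ee
When $A=C=\sqrt F$, this forces $F$ to be a power of $a$, which is the result of ULT. In general it is one condition on two functions.

The remaining function may be taken to be $H(a)$. Set $Z\equiv\hat H^{-2}$. Since $mB=\kappa\rho/(WC^4)$, Eqs.~(\ref{chain}) and (\ref{friedmann}) give $Z'=\kappa\rho W^3/H^4$. In terms of the deceleration parameter $q\equiv-1-H'/H$ and the function $s\equiv Z'/(2Z)$, we obtain
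\be
\label{gen1}
Z=W^3\int\frac{\kappa\rho}{H^4}\frac{da}{a},\qquad
C=\frac{H\sqrt Z}{|W|},\qquad B=s-q,\qquad A=WBC .
\ee
Then $m=2s/(BZ)$, and Eqs.~(\ref{AC}) and (\ref{xy}) become
\be
\label{gen2}
\begin{gathered}
x=-3qBH^2,\qquad y=\frac{H^2}{W^2}\left(2-\frac qB\right),\\
\phi=2ACy,\qquad\phi_x=C^3/A,\qquad\phi_y=3AC .
\end{gathered}
\ee
Each step is reversible. We conclude that {\em Eqs.~(\ref{gen1}) and (\ref{gen2}) give, in parametric form, all Ricci-based lagrangians for which the LuSS equation is exact at long wavelengths.} The function $H(a)$, the constant $W$ and the integration constant in $Z$ are restricted only by $Z>0$, $WB>0$ and admissibility.

Near any given epoch these restrictions can be met for {\em every} smooth expansion history. Take $W=1$ and choose $Z$ small and positive at that epoch, so that $s$ and $B$ are large. Then
\be
\label{gap}
y-x=H^2\left(2-\frac qB+3qB\right)
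\ee
is non-zero. From $Z''/Z'=1+4q$ we have
\be
\label{sprime}
s'=s(1+4q-2s).
\ee
If $q\ne0$ at the chosen epoch, then $x'=6qs^2H^2+O(s)\ne0$. If $q=0$, then $y'=-H^2(4+q'/B)\ne0$. In either case the curve is locally embedded.

The construction can also cover a complete cosmic history. Consider the expansion law usually attributed to matter and dark energy with a constant equation of state:
\be
\label{wcdm}
H^2=\frac{\kappa\rho}{3}(1+v),\qquad v=(a/a_1)^{-3w},\qquad -1<w<0 .
\ee
Here $q$ decreases from $1/2$ to $q_\infty=(1+3w)/2>-1$ according to $q'=-(1-2q)(q-q_\infty)$. Take $W=1$ and start the integral for $Z$ at $a=0$. By Eq.~(\ref{sprime}), the function $D\equiv1-B=1+q-s$ satisfies
\be
\label{D}
D'=(1+q_\infty)(1-2q)-3D+2D^2 .
\ee
Expanding the integral in powers of $v$ gives $H^2Z=1+O(v)$ and
\[
D=-\frac{3w(1+w)}{2(1-w)}\,v+O(v^2).
\]
Hence $D$ and $D'$ are positive at early times. At a first zero of $D'$ we would have $D''=-2(1+q_\infty)q'>0$, which is impossible, so $D'>0$ for all $a$. The first term in Eq.~(\ref{D}) is less than $(1+q_\infty)(1-2q_\infty)\le9/8$, whereas $3D-2D^2=9/8$ at $D=3/4$. Thus $D$ never reaches $3/4$, and
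\be
\tfrac14<B<1,\qquad B'<0 .
\ee
These bounds make Eq.~(\ref{gap}) positive. For $q\ge0$ we have $q/B<2$, and for $q<0$ we have $|q|(3B-1/B)<2$. Furthermore, differentiating $y=H^2(3-s/B)$ gives
\be
\frac{y'}{H^2}=-6(1+q)+s\left(2+\frac1B\right)+\frac{sB'}{B^2}<-6D<0 .
\ee
The curve is therefore a graph $x=x_*(y)$ and is admissible on the whole range $0<a<\infty$. A lagrangian is
\be
\phi=2ACy+\frac{C^3}{A}\,(x-x_*)+c\,(x-x_*)^2,
\ee
where $A$, $C$ and $x_*$ are expressed in terms of $y$, and $c$ is chosen as in section 2.1.

It follows that {\em the entire history (\ref{wcdm}) arises in an $f(R,Q)$ theory for which the LuSS equation is exact at long wavelengths.} Scaling is therefore not necessary for compatibility. These theories have $A,C\to1$ as $a\to0$, so that $\hat g\to g$ in the matter era. No non-linear member of the ULT family has this property, since its $F$ is a non-zero power of $a$. On the other hand, $c_s^2=(B'-BD)/3$ is negative here, and the agreement does not extend to small scales.

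\subsection{Arbitrary Wavelengths}

Suppose now that the two approaches are compatible at some $k\ne0$. The coefficient of $\dot\delta$ in Eq.~(\ref{exact}) shows that $W$ is constant, and that of $\delta$ then shows that $c_s^2=0$. Conversely, these two conditions give compatibility at every $k$.

We first solve $c_s^2=0$ alone. It states that $A$ is constant. Multiplying $f$ and $\kappa$ by a common factor, which leaves the action unchanged, we may set $A=1$. Then $m'=-3Bm$, and Eq.~(\ref{chain}) integrates to $3\hat H^2=m+\Lambda$ with $\Lambda$ constant. Eq.~(\ref{xy}) becomes
\be
\label{curve0}
x=\Lambda-\tfrac12m,\qquad y=C^2(2\Lambda-x).
\ee
Since $x'=\frac32Bm\ne0$, we may regard $C$ as a function of $x$. The function $C^3(x-2\Lambda)+3Cy$ takes the value $2Cy$ on the curve (\ref{curve0}), and its gradient there is $(C^3,3C)$, because the terms containing $dC/dx$ cancel. These are the required data. By Taylor's theorem, the general lagrangian with vanishing sound speed is given near its branch by
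\be
\label{silent}
\phi=C(x)^3(x-2\Lambda)+3C(x)\,y+\left[y+C(x)^2(x-2\Lambda)\right]^2\Xi(x,y),
\ee
where $\Xi$ is smooth. Conversely, any positive function $C(x)$ is allowed, provided that $\kappa\rho=2(\Lambda-x)C^3$ is positive with non-zero derivative and that $x\ne y$ on the curve. The choice $\Xi=0$ is always regular, since then $\kappa\,\partial_yp=-C/2$. For $C=1$ it gives $f=R-2\Lambda$.

This family already contains every expansion history. Given $a(t)$ with $\dot a>0$ for $t>0$, take $\Lambda=0$ and
\be
x=-\frac{2}{3t^2},\qquad C^3=\frac{3\kappa\rho_0t^2}{4a(t)^3} .
\ee
Then $y>0>x$, and Eq.~(\ref{friedmann}) holds with $\hat H=2/(3t)$. Because $\dot a/W=d(Ca)/dt\propto t^{-1/3}$, the density contrast at every wavenumber is
\be
\delta=H\left(c_1+c_2\,t^{5/3}\right).
\ee
For a scaling background $a\propto t^j$ the growing mode is $t^{2/3}$, whereas the exponents of the LuSS equation are $-1$ and $2-2j$. The approaches disagree unless $j=2/3$, even as $k\to0$. Scaling is therefore not sufficient for compatibility either.

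It remains to impose Eq.~(\ref{cond}). With $A=1$ it integrates to
\be
\label{shift}
WCa=a+a_* ,
\ee
where $a_*$ is a constant. Writing $a_*=\beta\rho_0^{1/3}$, we have $WC=1+\beta\rho^{1/3}$. Eliminating $\rho$ by means of $\kappa\rho=2(\Lambda-x)C^3$ gives
\be
\label{Cx}
C(x)=\left[W-\beta\left(\frac{2(\Lambda-x)}{\kappa}\right)^{1/3}\right]^{-1} .
\ee
The Friedmann equation (\ref{friedmann}) becomes
\be
\label{law}
H^2=\frac{\kappa_*\rho}{3\,(1+\beta\rho^{1/3})}+\frac\Lambda3\left(1+\beta\rho^{1/3}\right)^2,\qquad\kappa_*\equiv W^3\kappa ,
\ee
or equivalently
\be
\dot a^2=\frac{\kappa_*\rho_0}{3(a+a_*)}+\frac\Lambda3(a+a_*)^2 .
\ee
Thus $a+a_*$ obeys the Friedmann equation of the $\Lambda$CDM model.

In summary, {\em the LuSS equation is exact at one non-zero wavenumber if and only if it is exact at all wavenumbers. This occurs precisely when the lagrangian, up to normalisation, has the form (\ref{silent}) with $C(x)$ given by Eq.~(\ref{Cx}).} The expansion law is then (\ref{law}). An $f(R)$ theory has $C=A$ and hence $\beta=0$, which is why only Einstein gravity survives in that class. In the Ricci-based class $\beta$ is free. For example, when $W=1$, $\beta>0$ and $\Lambda\ge0$, we have $y-x=(C^2-1)\Lambda+\frac12(C^2+1)m>0$, and the branch is admissible at all densities.

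\subsection{Non-linear Spherical Perturbations}

The LuSS construction is not limited to linear order. If each shell, labelled by $\chi$, obeys Eq.~(\ref{shell}) with its own $M(\chi)$ and $E(\chi)$, the resulting spacetime is
\be
\label{ltb}
ds^2=-dt^2+\frac{(\partial_\chi r)^2}{1+2E}\,d\chi^2+r^2d\Omega^2,\qquad
\rho=\frac{\partial_\chi M}{4\pi r^2\partial_\chi r} .
\ee
We consider smooth profiles with $\partial_\chi M\ge0$, in the region where $r>0$, $\partial_\chi r>0$ and $1+2E>0$.

Suppose that these spacetimes solve a Ricci-based theory for all profiles near the background, with a connection that depends smoothly on the profile. Set $M=4\pi\rho_0\chi^3/3$ and $r=a\chi(1-\bar\delta/3)$. To first order, $\bar\delta$ is an arbitrary solution of Eq.~(\ref{luss}) on each shell, and $\delta=\partial_\chi(\chi^3\bar\delta)/(3\chi^2)$. Choosing $\delta$ proportional to $\sin(k\chi)/(k\chi)$ shows that the two approaches are compatible at wavenumber $k$. The expansion law must therefore be (\ref{law}).

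We now prove the converse for positive $\kappa_*$, $\beta$ and $\Lambda$. Take $\kappa=\kappa_*$ and $\lambda\equiv\kappa/\beta^3$, introduce an auxiliary symmetric tensor ${U^\mu}_\nu$, and consider
\be
\label{det}
L(P,U)=\det U\left[\tr(U^{-2}P)-2\Lambda\right]-2\lambda\det(U-{\bf 1}).
\ee
The last term is a potential of the kind used in massive and bimetric gravity \cite{drgt,hr}. Bimetric theories with no kinetic term for the matter metric were related to Born--Infeld gravity in \cite{sms}. The function $L$ is stationary with respect to $U$ when
\be
\label{stat}
U^{-2}P-\tfrac12\tr(U^{-2}P)\,{\bf 1}+\Lambda\,{\bf 1}=\tau,\qquad\tau\equiv-\lambda\adj({\bf 1}-U^{-1}),
\ee
where $\adj$ denotes the adjugate matrix. Equivalently,
\be
\label{PU}
P=U^2\left[\tau+\left(\Lambda-\tfrac12\tr\tau\right){\bf 1}\right].
\ee

To eliminate $U$ we must invert this relation near the configurations of interest, which are $U=\diag(1,C_1,C_2,C_3)$ with $C_j\ge1$. Let $z_0=0$ and $z_j=1-1/C_j\in[0,1)$ be the eigenvalues of ${\bf 1}-U^{-1}$, and put
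\[
m=\lambda z_1z_2z_3,\quad m_j=\frac{\partial m}{\partial z_j},\quad\sigma=\sum_jm_j,\quad X=\Lambda-\frac m2,\quad Y=\Lambda+\frac m2 .
\]
Then $m_j\ge m\ge0$, and the eigenvalues of $P$ are $P_0=X$ and $P_j=YC_j^2$.

When the eigenvalues of $U$ are distinct, its off-diagonal variations are infinitesimal Lorentz transformations. The derivative of the map (\ref{PU}) multiplies them by
\[
\frac{P_i-P_j}{C_i-C_j}=Y(C_i+C_j),\qquad\frac{P_j-P_0}{C_j-1}=Y(C_j+1)+\frac{m_j}{C_j} .
\]
The right-hand sides are positive, and by continuity they apply when eigenvalues coincide. For diagonal variations, with $\delta m=\sum_jm_j\delta z_j$, we have
\begin{align*}
2\,\delta P_0&=-\delta m+(\sigma+4X)\,\delta z_0,\\
2\,\delta P_j/C_j^2&=\delta m+(\sigma-2m_j)\,\delta z_0+4YC_j\,\delta z_j .
\end{align*}
If these vanish, then $\delta z_j=-(\sigma-m_j+2X)\,\delta z_0/(2YC_j)$ and
\be
\left[\sigma+4X+\sum_j\frac{m_j(\sigma-m_j+2X)}{2YC_j}\right]\delta z_0=0 .
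\ee
The bracket is positive, because $\sigma+4X\ge m+4\Lambda$ and $\sigma-m_j+2X\ge m+2\Lambda$. The variation of $U$ therefore vanishes. By the inverse function theorem, $U$ is an analytic function of $P$ near each such configuration. There is no ambiguity along these configurations, since $P_0$ fixes $m$ and the $P_j$ then fix the $C_j$. Thus $f(P)\equiv L(P,U(P))$ is a lagrangian of the type (\ref{action}).

Because $L$ is stationary, $\Sigma=(\det U)\,U^{-2}$ and hence $\hat g=gU^2$. Eq.~(\ref{stat}) is then an Einstein equation for $\hat g$, and substituting it into Eq.~(\ref{alg}) gives the source. The complete field equations are
\be
\label{deteq}
\hat G+\Lambda\,{\bf 1}=-\lambda\adj({\bf 1}-U^{-1}),\qquad\kappa T=-\lambda\adj(U-{\bf 1}),
\ee
where $\hat G$ is the mixed Einstein tensor of $\hat g$.

To solve them, define
\be
r_*(\chi)\equiv\beta\left(\frac{3M}{4\pi}\right)^{1/3},\qquad\hat r\equiv r+r_* ,
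\ee
so that $r_*/r=\beta\bar\rho^{1/3}$ and $\lambda r_*^2\partial_\chi r_*=2G\,\partial_\chi M$. With the expansion law (\ref{law}), the shell equation (\ref{shell}) reads
\be
(\partial_t\hat r)^2=2E+\frac{2GM}{\hat r}+\frac\Lambda3\hat r^2 .
\ee
Let $g$ be the metric (\ref{ltb}), and let $\hat g$ be the same expression with $r$ replaced by $\hat r$. Then $\hat g$ is the Lema\^itre--Tolman--Bondi solution of general relativity \cite{pk}, for which
\be
\label{Gltb}
\hat G+\Lambda\,{\bf 1}=-\diag\left(\frac{2G\,\partial_\chi M}{\hat r^2\partial_\chi\hat r},0,0,0\right).
\ee
For this pair of metrics,
\[
{\bf 1}-U^{-1}=\diag\left(0,\frac{\partial_\chi r_*}{\partial_\chi\hat r},\frac{r_*}{\hat r},\frac{r_*}{\hat r}\right),\qquad
U-{\bf 1}=\diag\left(0,\frac{\partial_\chi r_*}{\partial_\chi r},\frac{r_*}{r},\frac{r_*}{r}\right),
\]
so $U$ is one of the configurations considered above. The adjugate of each matrix has only a time-time entry, equal to the product of the three spatial entries. The first of Eqs.~(\ref{deteq}) is therefore Eq.~(\ref{Gltb}), and the second describes dust with exactly the density in Eq.~(\ref{ltb}).

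Where $M$ is constant, $\hat g$ is the Schwarzschild--de Sitter metric and $g$ differs from it only in its angular part. In static coordinates,
\be
\label{ext}
ds^2=-N\,dt_s^2+\frac{dr^2}{N}+r^2d\Omega^2,\qquad
N=1-\frac{2GM}{r+r_*}-\frac\Lambda3(r+r_*)^2 .
\ee
Since $N=1-r^2H^2(\bar\rho)$, this is the exterior metric postulated by LuSS. Hence {\em the whole non-linear LuSS construction for the expansion law (\ref{law}), with any spherical profile up to shell crossing, is an exact solution of the theory (\ref{det}).} Independently evolving shells are known in Hamiltonian modifications of spherical gravity \cite{giesel,ling}. Here they arise from a four-dimensional Palatini action.

These solutions are not unique. For $U$ of the above form, the density constrains only the product $\prod_j(C_j-1)$, so the theory does not obey Birkhoff's theorem as a uniqueness statement. Some such degeneracy is unavoidable. If the vacuum value of $P$ were an isolated solution of Eq.~(\ref{alg}), Lorentz covariance would make it a constant multiple of ${\bf 1}$. The exterior would then be Schwarzschild--de Sitter, and Eq.~(\ref{ext}) has that form only when $\beta=0$.

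\section{Quantitative Results}

We first return to the Ricci-squared example of ULT. Suppose that $f$ is homogeneous of degree $n\ne0,3$ in $P$, with a dust branch along a ray. Then $x,y\propto\rho^{1/n}$ and $A,C\propto\rho^{(n-1)/2n}$. Consequently $B=(3-n)/(2n)$ and $W$ are constant, so the LuSS equation is exact at long wavelengths. The sound speed is
\be
c_s^2=\frac{A^2}{C^2}\,\frac{1-n}{3-n} .
\ee
For a positive multiple of $Q^{n/2}$, Eq.~(\ref{rhop}) gives $x=\sqrt{2n-3}\,y$, and $\rho$, $\phi_x$ and $\phi_y$ are positive when $y>0$ and $3/2<n<2$. In this case $A^2/C^2=y/x=(2n-3)^{-1/2}$. These theories are therefore compatible as $k\to0$, but at no other wavenumber.

For Born--Infeld gravity, $f=2[\sqrt{\det({\bf 1}+\epsilon P)}-1]/\epsilon$, Eq.~(\ref{alg}) reduces to $\Sigma={\bf 1}-\epsilon\kappa T$. Writing $\eta=\epsilon\kappa\rho$, we have $C=1/A=(1+\eta)^{1/4}$ and
\be
W=\frac{4\sqrt{1+\eta}}{4+\eta},\qquad c_s^2=\frac{\eta}{(1+\eta)(4+\eta)} .
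\ee
At low density this reproduces the known value $c_s^2=\eta/4$ \cite{avelino,du}. Since $W$ varies, the LuSS equation is inexact even at long wavelengths.

When the approaches are incompatible, their difference can be bounded without numerical integration. Let $\delta_k$ solve Eq.~(\ref{exact}), let $\delta_0$ solve its $k=0$ limit, and let $\delta_{\rm LuSS}$ solve Eq.~(\ref{luss}). We give all three the same data at a time $t_i$, with $\delta>0$ and $d(\delta/H)/dt\ge0$. By Eq.~(\ref{quad}), the ratio $\delta_0/\delta_{\rm LuSS}$ is a weighted mean of $W^2/W^2(t_i)$ with non-negative weights. Hence
\be
\label{b1}
\min_{[t_i,t]}\frac{W^2}{W^2(t_i)}\le\frac{\delta_0(t)}{\delta_{\rm LuSS}(t)}\le\max_{[t_i,t]}\frac{W^2}{W^2(t_i)} .
\ee
Substituting $\delta_k={\cal T}\delta_0$ into Eq.~(\ref{exact}) and integrating twice gives ${\cal T}=1-k^2V{\cal T}$, where
\be
(V{\cal T})(t)\equiv\int_{t_i}^tdt_1\,\frac{W^2}{a^2\delta_0^2}\int_{t_i}^{t_1}dt_2\,\frac{c_s^2\delta_0^2}{W^2}\,{\cal T} .
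\ee
Let $I(t)$ be this double integral with $c_s^2{\cal T}$ replaced by $|c_s^2|$. It is non-decreasing, so $|V^n1|\le I^n/n!$ implies $|V^{n+1}1|\le\int\dot I\,I^n\,dt/n!=I^{n+1}/(n+1)!$. Summing the iterated series yields
\be
\label{b2}
\left|\frac{\delta_k}{\delta_0}-1\right|\le e^{k^2I}-1 .
\ee
If $c_s^2$ has a fixed sign, the first term of the series has magnitude exactly $k^2I$, so the bound is sharp to leading order in $k^2$.

Eqs.~(\ref{b1}) and (\ref{b2}) separate the error into a scale-independent part, set by the variation of $W$, and a gradient part that is small when $k^2I\ll1$. They apply in particular to the models $f=R-c/R^b$ integrated numerically by ULT. In that case, as for any $f(R)$, the two sources of error are tied together by $c_s^2=(1-W)/3$.

\section{Conclusion}

We have compared the LuSS procedure with the linearised field equations for a flat, dust-filled universe in a general Ricci-based Palatini theory. The exact equation (\ref{exact}) differs from the LuSS equation through two functions of the density. The first, $W$, measures how spatial curvature enters the Friedmann equation. The second is the sound speed, which vanishes precisely when the two metrics assign proportional proper times to the dust.

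At long wavelengths the compatible theories are those of Eqs.~(\ref{gen1}) and (\ref{gen2}). The finite-parameter family of ULT is thereby enlarged to one containing a free function, and scaling is neither necessary nor sufficient for compatibility. At finite wavelength the compatible theories are those of Eqs.~(\ref{silent}) and (\ref{Cx}). Their expansion law is a one-parameter deformation of $\Lambda$CDM, and for positive parameters the theory (\ref{det}) realises the spherical LuSS model exactly. Conversely, for any expansion history other than (\ref{law}), no regular Ricci-based theory reproduces the LuSS growth equation at any non-zero wavenumber.

Our results concern a single pressureless fluid, and we do not claim that the new theories are observationally viable. The lagrangians have been specified only near the curvatures that dust explores. The linear classification refers to the density contrast and not to the lensing potentials. Even when $c_s^2=0$, the spatial metric depends on the local density through $C$, and such terms are strongly constrained \cite{psv} and raise questions about averaging \cite{lms}. It would be worthwhile to determine how much of the compatibility survives when radiation or velocity dispersion is included.

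\begin{thebibliography}{99}
\bibitem{sn} A.~G.~Riess et al., Astron.\ J.\ {\bf 116}, 1009 (1998); S.~Perlmutter et al., Astrophys.\ J.\ {\bf 517}, 565 (1999).
\bibitem{luss} A.~Lue, R.~Scoccimarro and G.~Starkman, Phys.\ Rev.\ D {\bf 69}, 044005 (2004), astro-ph/0307034.
\bibitem{mult} T.~Multam\"aki, E.~Gazta\~naga and M.~Manera, Mon.\ Not.\ R.\ Astron.\ Soc.\ {\bf 344}, 761 (2003).
\bibitem{olmo} G.~J.~Olmo, Int.\ J.\ Mod.\ Phys.\ D {\bf 20}, 413 (2011).
\bibitem{bi} J.~Beltr\'an Jim\'enez, L.~Heisenberg, G.~J.~Olmo and D.~Rubiera-Garcia, Phys.\ Rep.\ {\bf 727}, 1 (2018).
\bibitem{kks} T.~Koivisto and H.~Kurki-Suonio, Class.\ Quantum Grav.\ {\bf 23}, 2355 (2006), astro-ph/0509422.
\bibitem{tut} S.~Tsujikawa, K.~Uddin and R.~Tavakol, Phys.\ Rev.\ D {\bf 77}, 043007 (2008), arXiv:0712.0082.
\bibitem{ult} K.~Uddin, J.~E.~Lidsey and R.~Tavakol, Class.\ Quantum Grav.\ {\bf 24}, 3951 (2007), arXiv:0705.0232.
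\bibitem{abf} G.~Allemandi, A.~Borowiec and M.~Francaviglia, Phys.\ Rev.\ D {\bf 70}, 103503 (2004).
\bibitem{lbm} B.~Li, J.~D.~Barrow and D.~F.~Mota, Phys.\ Rev.\ D {\bf 76}, 104047 (2007), arXiv:0707.2664.
\bibitem{avelino} P.~P.~Avelino, Phys.\ Rev.\ D {\bf 85}, 104053 (2012), arXiv:1201.2544.
\bibitem{du} X.-L.~Du, K.~Yang, X.-H.~Meng and Y.-X.~Liu, Phys.\ Rev.\ D {\bf 90}, 044054 (2014), arXiv:1403.0083.
\bibitem{psv} P.~Pani, T.~P.~Sotiriou and D.~Vernieri, Phys.\ Rev.\ D {\bf 88}, 121502 (2013), arXiv:1306.1835.
\bibitem{bert} E.~Bertschinger, Astrophys.\ J.\ {\bf 648}, 797 (2006), astro-ph/0604485.
\bibitem{ds} T.~Delsate and J.~Steinhoff, Phys.\ Rev.\ Lett.\ {\bf 109}, 021101 (2012).
\bibitem{aor} V.~I.~Afonso, G.~J.~Olmo and D.~Rubiera-Garcia, Phys.\ Rev.\ D {\bf 97}, 021503 (2018), arXiv:1801.10406.
\bibitem{heath} D.~J.~Heath, Mon.\ Not.\ R.\ Astron.\ Soc.\ {\bf 179}, 351 (1977).
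\bibitem{bardeen} J.~M.~Bardeen, Phys.\ Rev.\ D {\bf 22}, 1882 (1980).
\bibitem{drgt} C.~de Rham, G.~Gabadadze and A.~J.~Tolley, Phys.\ Rev.\ Lett.\ {\bf 106}, 231101 (2011).
\bibitem{hr} S.~F.~Hassan and R.~A.~Rosen, JHEP {\bf 07}, 009 (2011); JHEP {\bf 02}, 126 (2012).
\bibitem{sms} A.~Schmidt-May and M.~von Strauss, arXiv:1412.3812.
\bibitem{pk} J.~Pleba\'nski and A.~Krasi\'nski, {\em An Introduction to General Relativity and Cosmology} (Cambridge University Press, 2006).
\bibitem{giesel} K.~Giesel, H.~Liu, E.~Rullit, P.~Singh and S.~A.~Weigl, arXiv:2308.10949.
\bibitem{ling} Y.~Ling, J.~Yang, Z.~Yu and C.~Zhang, arXiv:2611.02358.
\bibitem{lms} B.~Li, D.~F.~Mota and D.~J.~Shaw, Phys.\ Rev.\ D {\bf 78}, 064018 (2008), arXiv:0805.3428.
\end{thebibliography}

\end{document}
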